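\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\jb}{{\boldsymbol{j}}}
\newcommand{\lb}{{\boldsymbol{\ell}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Norm}[2]{\|#1\|_{#2}}

\title{A short construction of quasi invariant Sobolev norms
for reversible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
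\maketitle

\begin{abstract}
We give a short proof of a theorem of Faou and Gr\'ebert: near the origin,
a non resonant reversible semi linear system admits a modified Sobolev norm
that is conserved up to any prescribed order. The induction carries a single
inequality, $|Q(z)|\leq C\Norm{z}{s}^2\Norm{z}{\sigma}^{k-2}$, on the values
of the correcting polynomials, and no estimate on their coefficients. This
inequality passes to Lie derivatives by Cauchy's estimate, and to solutions
of the homological equation by Cauchy's estimate and Bohr's inequality.
The proof is self contained and is the same in every dimension. It also shows
that the localization hypothesis on the nonlinearity can be replaced by a
plain tame estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

On a compact domain, small solutions of a semi linear dispersive equation do
not decay, and long time bounds on their Sobolev norms have to come from the
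absence of resonances. For Hamiltonian equations, Birkhoff normal forms show
that smooth data of size $\epsilon$ remain of size $\epsilon$ for times
$\epsilon^{-r}$, with $r$ arbitrary (see \cite{Bam03,BG06,BDGS,Gr07}). Faou and
Gr\'ebert \cite{FG} obtained this bound for reversible systems, with no change
of variables. They add to $\Norm{z}{s}^2$ polynomials of degrees $3,\ldots,r$
so that the resulting function satisfies
$$
\Big|\frac{\dd}{\dd t}N_s^{(r)}(z(t))\Big|\leq C\Norm{z(t)}{s}^{r+1}.
$$
Modified energies have since been used for fully nonlinear reversible
equations as well \cite{FI}.

The algebra behind this construction is brief. The work lies in finding a class
of polynomials that is stable under Lie derivatives and under division by the
small divisors. In \cite{FG} the class is defined by a bound on each
coefficient, in terms of the three largest indices. One must then prove that
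its elements and their gradients are bounded, and that the coefficient bound
survives a Lie derivative. The last step splits into six cases according to
the relative sizes of the indices. The classes used for normal forms also keep
track of coefficients or of spectral blocks: tame modulus in \cite{BG06},
localized coefficients in \cite{BDGS,Gr07}, weighted norms in \cite{LX},
multilinear estimates in \cite{BBGI}.

The purpose of this note is to show that none of this information is needed
for the theorem of \cite{FG}. We ask of a polynomial of degree $k$ only that
\begin{equation}\label{eq:class}
|Q(z)|\leq C\,\Norm{z}{s}^2\,\Norm{z}{\sigma}^{k-2}
\end{equation}
on the complex phase space, for some $\sigma\leq s$. Such a polynomial is
bounded by definition. Its Lie derivative along a tame vector field satisfies
\eqref{eq:class} by one application of Cauchy's estimate. A second application
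shows that the terms with three high modes are small. These are the only terms
with very small divisors, and Bohr's inequality performs the division without
taking moduli of coefficients. The coefficient hypothesis of \cite{FG} is used
once, to check that the given nonlinearity is tame. Since we never sum over
indices of comparable size, the dimension plays no role, whereas the
summations in the appendix of \cite{FG} use the convergence of
$\sum_j(1+|j|)^{-2}$, which requires $d=1$.

Several ingredients are borrowed. The recursion is the classical one for
approximate first integrals, and we take it from \cite{FG} together with the
parity argument that removes the resonant terms. The principle that tameness
makes terms with three high modes small is due to Bambusi and Gr\'ebert
\cite{Bam03,BG06}. Lemma \ref{lem:bohr} is Bohr's inequality \cite{Bohr}. Its
proof, by an integrable kernel whose Fourier transform is $1/\xi$ away from the
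origin, is familiar from the Sylvester equation \cite{BDM}. The recent preprint
\cite{KG} uses a kernel of this kind to remove rapidly oscillating terms in a
normal form for Klein--Gordon equations. Finally, Lemma \ref{lem:tame} is a
standard Littlewood--Paley argument; compare \cite{Gr07,BBGI}. Our contribution
is the observation that these tools close the induction on \eqref{eq:class}
alone.

\section{Setting of the problem}

\subsection{Abstract formalism}

We keep the notation of \cite{FG}. Let $d\geq1$, let $\Nc$ be $\Z^d$ or $\N^d$,
and let $\Zc=\Nc\times\{\pm1\}$. For $j=(a,\delta)\in\Zc$ put
$\bar j=(a,-\delta)$ and $|j|^2=\max(1,a_1^2+\cdots+a_d^2)$. The phase space
$\Pc_s$ is the complex Hilbert space of sequences $z\in\C^\Zc$ with
$$
\Norm{z}{s}^2=\sum_{j\in\Zc}|j|^{2s}|z_j|^2<\infty .
$$
Set $(\rho z)_j=z_{\bar j}$, and call $z$ \emph{real} if $\rho z=\bar z$. We
write $z=z^{<K}+z^{\geq K}$ for the splitting of $z$ into the modes $|j|<K$ and
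$|j|\geq K$.

For $\jb=(j_1,\ldots,j_k)\in\Zc^k$ put $z_\jb=z_{j_1}\cdots z_{j_k}$ and
$\bar\jb=(\bar j_1,\ldots,\bar j_k)$. If $k\geq3$, then $\mu(\jb)$ is the third
largest of the numbers $|j_i|$, and $S(\jb)$ is the largest minus the second
largest.

A \emph{homogeneous polynomial} of degree $k$, scalar or vector valued, is a
map $Q(z)=q(z,\ldots,z)$ with $q$ symmetric and $k$-linear over $\C$. It is
\emph{bounded} if $\|Q(z)\|\leq C\|z\|^k$. In that case $q$ is bounded, by
polarization. Hence $Q$ extends from any dense subspace to the whole space,
$Q$ and $\dd Q$ are Lipschitz on balls, and $\|\dd Q(z)\|\leq C\|z\|^{k-1}$.
Throughout, $C$ denotes constants that may depend on the system, the degrees
and the Sobolev exponents, but not on $z$, on the indices, or on $K$.

The system under study is
\begin{equation}\label{eq:sys}
i\dot z_j=\omega_jz_j+F_j(z),\qquad j\in\Zc,
\end{equation}
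where $\omega_j\in\R$ and $\omega_{\bar j}=-\omega_j$. A \emph{solution} is a
continuous curve in $\Pc_s$ whose coordinates satisfy \eqref{eq:sys}. This
includes both mild and classical solutions.

\subsection{Hypotheses}

Denote the Taylor terms of $F$ at the origin, and the remainders, by
$$
F^{(m)}_j(z)=\sum_{\lb\in\Zc^m}a_{j\lb}\,z_\lb\quad(m\geq2),\qquad
R_n=F-\sum_{m=2}^nF^{(m)}\quad(n\geq1),
$$
so that $R_1=F$. We make the following assumptions.
\begin{itemize}
\item[(H1)] \textbf{Regularity.} For each $n\geq1$ and all large $s$, the field
$F$ is continuous from a neighborhood of $0$ in $\Pc_s$ to $\Pc_s$, and
$\Norm{R_n(z)}{s}\leq C\Norm{z}{s}^{n+1}$ near $0$.
\item[(H2)] \textbf{Reality.} $F_{\bar j}(z)=-\overline{F_j(z)}$ for real $z$.
\item[(H3)] \textbf{Reversibility.} $a_{\bar j\bar\lb}=-a_{j\lb}$, so that
$F^{(m)}(\rho z)=-\rho F^{(m)}(z)$.
\item[(H4)] \textbf{Localization.} For each $m\geq2$ there is $\nu\geq0$ such
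that, for every integer $M\geq1$,
$$
|a_{j\lb}|\leq C_M\,\frac{\mu(j,\lb)^{M+\nu}}{(1+S(j,\lb))^M},
\qquad j\in\Zc,\ \lb\in\Zc^m .
$$
\end{itemize}
These conditions describe the vector fields treated in \cite{FG}: (H1) spells
out the Taylor expansion used there, and (H4) follows from the coefficient
bound of their class $\mathcal T$ because $\mu\geq1$. By (H4), the series
defining $F^{(m)}_j$ converge absolutely on $\Pc_s$ for large $s$. By (H1), the
polynomial $F^{(m)}=R_{m-1}-R_m$ is bounded from $\Pc_s$ to $\Pc_s$ for large
$s$.

Let $\Omega(\jb)=\omega_{j_1}+\cdots+\omega_{j_k}$. We call $\jb$
\emph{resonant} if $\bar\jb$ is a permutation of $\jb$, that is, if $z_\jb$ is
a product of actions $z_jz_{\bar j}$.

\begin{definition}
The vector $\omega$ is \emph{non resonant} if for each $r\geq3$ there are
$\gamma,\alpha>0$ such that
\begin{equation}\label{eq:nr}
|\Omega(\jb)|\geq\gamma\,\mu(\jb)^{-\alpha}
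\end{equation}
for every $\jb\in\Zc^k$, $3\leq k\leq r$, that is not resonant.
\end{definition}

The polynomial bound on $\omega$ assumed in \cite{FG} will not be needed.

\section{Statement of the result and applications}

\subsection{Main result}

The following is \cite[Theorem 3.1]{FG}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H4)} and let $\omega$ be non resonant. Given $r\geq3$, there
is $s_0(r)>0$ with the following property. For every $s>s_0(r)$ there are
$\epsilon_s,C_s>0$ and a continuous function $N_s^{(r)}\geq0$ on the ball
$B(0,\epsilon_s)$ of $\Pc_s$ such that
\begin{itemize}
\item[(i)] $\big|N_s^{(r)}(z)-\Norm{z}{s}^2\big|\leq C_s\Norm{z}{s}^3$ on
$B(0,\epsilon_s)$;
\item[(ii)] along every real solution of \eqref{eq:sys} in $B(0,\epsilon_s)$,
the function $N_s^{(r)}(z(t))$ is $C^1$ and
$$
\Big|\frac{\dd}{\dd t}N_s^{(r)}(z(t))\Big|\leq C_s\Norm{z(t)}{s}^{r+1}.
$$
\end{itemize}
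\end{theorem}

\begin{remark}
That the solution is real is implicit in \cite{FG}, where $\Norm{z}{s}^2$ is
identified with the polynomial $\sum|j|^{2s}z_jz_{\bar j}$. It is also
necessary. Take $F_j=z_j^2z_{\bar j}$ and $F_{\bar j}=-z_jz_{\bar j}^2$ for one
index $j$, all other components being zero. The non real solution starting
from $(z_j,z_{\bar j})=(\epsilon,i\epsilon)$ has
$\Norm{z(t)}{s}^2=\Norm{z(0)}{s}^2\cosh(2\epsilon^2t)$, which is incompatible
with (i) and (ii) for $r\geq4$.
\end{remark}

The long time bound follows in the usual way.

\begin{corollary}
Let $r\geq3$ and $s>s_0(r+2)$. If $z$ is a real solution and
$\epsilon=\Norm{z(0)}{s}>0$ is small enough, then $\Norm{z(t)}{s}\leq2\epsilon$
at all times $|t|\leq\epsilon^{-r}$ of its interval of existence.
\end{corollary}

\begin{proof}
Use $N_s^{(r+2)}$. As long as $|t|\leq\epsilon^{-r}$ and the norm has stayed
below $2\epsilon$, (i) and (ii) give
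$\Norm{z(t)}{s}^2\leq\epsilon^2+C\epsilon^3+C|t|\epsilon^{r+3}\leq2\epsilon^2$.
By continuity the norm cannot reach $2\epsilon$.
\end{proof}

If $F$ is Lipschitz near $0$ in $\Pc_s$, then by (H2) Duhamel's formula gives
local real solutions, and the corollary extends them to
$|t|\leq\epsilon^{-r}$.

\subsection{An example}

The proof uses (H4) only through the tame estimate \eqref{eq:tame} below, so
Theorem \ref{thm:main} remains true with \eqref{eq:tame} in place of (H4). This
is often easier to check. Consider, for odd $2\pi$-periodic functions,
$$
i\partial_t\psi=-\partial_x^2\psi+V\star\psi+f(\psi,\bar\psi),
$$
where $V$ is smooth, real and even, and $f$ is a polynomial with real
coefficients whose monomials have odd degree at least $3$. The equation need
not be Hamiltonian. Expanding $\psi$ and $\bar\psi$ in sine series gives a
system \eqref{eq:sys} that satisfies (H1)--(H3), and \eqref{eq:tame} follows
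from the product inequality
$$
\|uv\|_{H^s}\leq C\big(\|u\|_{H^s}\|v\|_{H^1}+\|u\|_{H^1}\|v\|_{H^s}\big),
\qquad s\geq1.
$$
The theorem therefore applies whenever the frequencies $a^2+\hat V_a$,
$a\geq1$, are non resonant. For that condition see \cite{BG06,Gr07}.

\section{Proof of the main theorem}

Fix $r\geq3$, and let $\gamma,\alpha$ be the constants in \eqref{eq:nr}.

\begin{definition}
Given $s$, for $k\geq2$ and $0\leq\sigma\leq s$ let $\Ec_k^\sigma$ be the space
of homogeneous polynomials $Q:\Pc_s\to\C$ of degree $k$ such that
$$
|Q(z)|\leq C\,\Norm{z}{s}^2\,\Norm{z}{\sigma}^{k-2},\qquad z\in\Pc_s .
$$
We call $Q$ \emph{even} if $Q\circ\rho=Q$ and \emph{odd} if $Q\circ\rho=-Q$.
\end{definition}

These spaces increase with $\sigma$, and their elements are bounded on $\Pc_s$.
The only estimate we need on the Taylor terms of $F$ is the following one,
proved in the Appendix.

\begin{lemma}\label{lem:tame}
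Let $m\geq2$. For all large $\sigma$ and all $s\geq\sigma$,
\begin{equation}\label{eq:tame}
\Norm{F^{(m)}(z)}{s}\leq C\,\Norm{z}{s}\,\Norm{z}{\sigma}^{m-1},
\qquad z\in\Pc_s .
\end{equation}
\end{lemma}

Write $\Lc_PQ(z)=\dd Q(z)[P(z)]$ for the Lie derivative of $Q$ along $P$.

\begin{lemma}\label{lem:lie}
Let $P=F^{(m)}$ and let $\sigma\leq s$ be as in Lemma \ref{lem:tame}. If
$Q\in\Ec_k^\sigma$ is even, then $\Lc_PQ$ is odd and belongs to
$\Ec_{k+m-1}^\sigma$.
\end{lemma}

\begin{proof}
Let $z\neq0$, and let $\zeta\in\C$ with $|\zeta|=\Norm{z}{\sigma}^{1-m}$. By
\eqref{eq:tame} with the exponents $s$ and $\sigma$, the vector
$w=z+\zeta P(z)$ satisfies $\Norm{w}{s}\leq C\Norm{z}{s}$ and
$\Norm{w}{\sigma}\leq C\Norm{z}{\sigma}$. Now $\Lc_PQ(z)$ is the coefficient of
$\zeta$ in $Q(w)$, so Cauchy's estimate gives
$$
|\Lc_PQ(z)|\leq C\,\Norm{z}{s}^2\,\Norm{z}{\sigma}^{k-2}\,
\Norm{z}{\sigma}^{m-1}.
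$$
By (H3), $\Lc_PQ(\rho z)=-\dd Q(\rho z)[\rho P(z)]=-\Lc_PQ(z)$.
\end{proof}

The division by the small divisors rests on Bohr's inequality.

\begin{lemma}\label{lem:bohr}
There is an absolute constant $C$ such that, for every finite sum
$f(t)=\sum c_ne^{i\lambda_nt}$ with real frequencies $|\lambda_n|\geq\delta>0$,
$$
\Big|\sum c_n/\lambda_n\Big|\leq C\delta^{-1}\sup_{t\in\R}|f(t)| .
$$
\end{lemma}

\begin{proof}
The function $\phi(\xi)=\xi/\max(1,\xi^2)$ belongs to $H^1(\R)$. Hence
$\phi(\xi)=\int h(t)e^{it\xi}\,\dd t$ with $(1+|t|)h\in L^2$, and so
$h\in L^1$. Since $\phi(\xi)=1/\xi$ for $|\xi|\geq1$, we have
$\sum c_n/\lambda_n=\delta^{-1}\int h(t)f(t/\delta)\,\dd t$.
\end{proof}

For finitely supported $z$, put $\partial_\omega Q(z)=\dd Q(z)[\omega z]$, where
$(\omega z)_j=\omega_jz_j$. Thus $\partial_\omega z_\jb=\Omega(\jb)z_\jb$.

\begin{lemma}\label{lem:homo}
Let $3\leq k\leq r$, $p=\alpha+1$ and $\sigma+p\leq s$. For every odd
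$G\in\Ec_k^\sigma$ there is an even $N\in\Ec_k^{\sigma+p}$ such that
$\partial_\omega N=G$ on finitely supported vectors.
\end{lemma}

\begin{proof}
For finitely supported $z$, write $G(z)=\sum g_\jb z_\jb$ with $g_\jb$ symmetric
in its indices. Oddness means $g_{\bar\jb}=-g_\jb$, so $g_\jb=0$ when $\jb$ is
resonant. We omit these indices from all sums and set
$$
N(z)=\sum\frac{g_\jb}{\Omega(\jb)}\,z_\jb .
$$
Then $\partial_\omega N=G$, and $N$ is even because
$\Omega(\bar\jb)=-\Omega(\jb)$. By density it remains to prove
$|N(z)|\leq CX$ for finitely supported $z$, where
$X=\Norm{z}{s}^2\Norm{z}{\sigma+p}^{k-2}$.

Let $K\geq1$ and $w=z^{<K}+\zeta z^{\geq K}$. On the circle $|\zeta|=K^p$ we
have
$$
\Norm{w}{s}\leq K^p\Norm{z}{s},\qquad
\Norm{w}{\sigma}\leq\Norm{z}{\sigma+p},\qquad\text{hence}\qquad
|G(w)|\leq CK^{2p}X .
$$
By Cauchy's estimate, the coefficient of $\zeta^n$ in $G(w)$ is at most
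$CK^{(2-n)p}X$ in modulus. This coefficient is the sum of the terms
$g_\jb z_\jb$ having exactly $n$ indices of size at least $K$. Adding over
$3\leq n\leq k$ gives
\begin{equation}\label{eq:high}
\Big|\sum_{\mu(\jb)\geq K}g_\jb z_\jb\Big|\leq CK^{-p}X .
\end{equation}
Apply \eqref{eq:high}, for $K$ and for $2K$, to the vector
$(e^{it\omega_j}z_j)_{j\in\Zc}$, which has the same norms as $z$. Subtracting,
we get
$$
\sup_{t\in\R}\Big|\sum_{K\leq\mu(\jb)<2K}g_\jb z_\jb\,e^{it\Omega(\jb)}\Big|
\leq CK^{-p}X .
$$
By \eqref{eq:nr}, the frequencies in this sum have modulus at least
$\gamma(2K)^{-\alpha}$. Lemma \ref{lem:bohr} therefore yields
$$
\Big|\sum_{K\leq\mu(\jb)<2K}\frac{g_\jb}{\Omega(\jb)}\,z_\jb\Big|
\leq CK^{\alpha-p}X=CK^{-1}X ,
$$
and we conclude by summing over $K=1,2,4,\ldots$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\sigma_2$ such that Lemma \ref{lem:tame} applies to
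$F^{(2)},\ldots,F^{(r-1)}$ for all $\sigma\geq\sigma_2$, and put
$\sigma_k=\sigma_2+(k-2)(\alpha+1)$. Take $s_0(r)\geq\sigma_r$ so large that
(H1) holds for $n\leq r-1$ and $s>s_0(r)$. Fix such an $s$.

The polynomial $N_2(z)=\sum_j|j|^{2s}z_jz_{\bar j}$ is even, belongs to
$\Ec_2^{\sigma_2}$, satisfies $\partial_\omega N_2=0$, and equals
$\Norm{z}{s}^2$ for real $z$. Suppose that $3\leq k\leq r$ and that even
polynomials $N_n\in\Ec_n^{\sigma_n}$ have been chosen for $2\leq n<k$. By Lemma
\ref{lem:lie},
\begin{equation}\label{eq:G}
G_k=\sum_{n=2}^{k-1}\Lc_{F^{(k+1-n)}}N_n
\end{equation}
is odd and belongs to $\Ec_k^{\sigma_{k-1}}$. Lemma \ref{lem:homo} then provides
an even $N_k\in\Ec_k^{\sigma_k}$ with $\partial_\omega N_k=-G_k$. We define
$$
N_s^{(r)}(z)=\Norm{z}{s}^2+\operatorname{Re}\sum_{k=3}^rN_k(z).
$$
Each $N_k$ is bounded on $\Pc_s$. So $N_s^{(r)}$ is continuous, satisfies (i),
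and is nonnegative on a small ball.

Let $z(t)$ be a solution in this ball. Its truncation $z^{<K}(t)$ is a $C^1$
curve in a finite dimensional space, and
$$
i\frac{\dd}{\dd t}\sum_{n=2}^rN_n(z^{<K})
=\sum_{n=2}^r\dd N_n(z^{<K})\big[F(z)^{<K}\big]-\sum_{k=3}^rG_k(z^{<K}).
$$
The curves $z(t)$ and $F(z(t))$ are continuous in $\Pc_s$, so their truncations
converge to them locally uniformly in $t$. We may thus let $K\to\infty$. It
follows that $\sum_nN_n(z(t))$ is $C^1$ and, by \eqref{eq:G},
$$
i\frac{\dd}{\dd t}\sum_{n=2}^rN_n(z)
=\sum_{n=2}^r\dd N_n(z)\Big[F(z)-\sum_{m=2}^{r+1-n}F^{(m)}(z)\Big]
=\sum_{n=2}^r\dd N_n(z)\big[R_{r+1-n}(z)\big].
$$
By (H1), for $\epsilon_s$ small the $n$-th term is at most
$C\Norm{z}{s}^{n-1}\Norm{z}{s}^{r+2-n}=C\Norm{z}{s}^{r+1}$ in modulus. For real
$z$ we have $N_s^{(r)}(z)=\operatorname{Re}\sum_{n=2}^rN_n(z)$, and (ii)
follows.
\end{proof}

\section{Appendix: Proof of the tame estimate}

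\begin{proof}[Proof of Lemma \ref{lem:tame}]
Let $P=F^{(m)}$, and let $\sigma\geq\nu+3d$ be so large that $P$ is bounded on
$\Pc_\sigma$. This settles the case $s=\sigma$. Let $s>\sigma$ and, by
homogeneity, $\Norm{z}{\sigma}=1$. To each $j$ associate the number
$K\in\{\frac12,1,2,4,\ldots\}$ such that $2K\leq|j|<4K$, and write
$$
P_j(z)=A_j+B_j,\qquad B_j=P_j(z^{<K}).
$$
Since $P$ is Lipschitz on the unit ball of $\Pc_\sigma$,
\begin{align*}
\Norm{A}{s}^2
&\leq\sum_K(4K)^{2(s-\sigma)}\Norm{P(z)-P(z^{<K})}{\sigma}^2\\
&\leq C\sum_{\ell\in\Zc}|\ell|^{2\sigma}|z_\ell|^2
\sum_{K\leq|\ell|}K^{2(s-\sigma)}\leq C\Norm{z}{s}^2 .
\end{align*}

In $B_j$ all indices satisfy $|\ell_i|<|j|/2$. If $\ell_1$ and $\ell_2$ denote
the largest and the second largest of them, then $S(j,\lb)\geq|j|/2$ and
$\mu(j,\lb)=|\ell_2|\leq|j|$. So (H4) with $M\geq s+d$ gives
$$
|a_{j\lb}|\leq C|\ell_2|^\nu\Big(\frac{|\ell_2|}{|j|}\Big)^{s+d}
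\leq C|j|^{-s-d}\,|\ell_1|^{s-d}\,|\ell_2|^{\sigma-d}.
$$
As $\sum_\ell|\ell|^{-2d}<\infty$, the Cauchy--Schwarz inequality gives
$\sum_\ell|\ell|^{\tau-d}|z_\ell|\leq C\Norm{z}{\tau}$ for every $\tau$. Using
this with $\tau=s$ for $\ell_1$ and with $\tau=\sigma$ for the other indices,
we obtain $|B_j|\leq C|j|^{-s-d}\Norm{z}{s}$. Hence
$\Norm{B}{s}\leq C\Norm{z}{s}$, which proves \eqref{eq:tame}.
\end{proof}

\end{document}
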